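\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Mass and spin under flows of initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Ricci flow smooths an asymptotically flat metric, preserves nonnegative
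scalar curvature and conserves the ADM mass. We show that it has no analog for
general initial data sets $(g,k)$. In every dimension $n\geq3$, the dominant
energy condition is preserved by no geometric parabolic equation which fixes the
flat data, whatever its order, and by no differential equation which reduces to
the Ricci flow when $k=0$. The obstruction extends to nonlocal flows and smoothing
operators which are $C^2$, commute with translations, and do not alter the terms
at infinity that determine the ADM charges. Its source is the angular momentum:
a causal energy-momentum density which is quadratic in a wave carries spin at
most one, while gravitational waves have spin two.
\end{abstract}

\section{Introduction}

Three properties make the Ricci flow useful in general relativity. It smooths the
metric, it preserves nonnegative scalar curvature, and on an asymptotically flat
manifold it conserves the ADM mass. The last property was found by Dai and Ma
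\cite{DM} and by Oliynyk and Woolgar \cite{OW}. The flow has since led to positive
mass theorems for singular metrics \cite{MS}, to a new proof of the positive mass
theorem in dimension three \cite{Li}, and to a theory of scalar curvature bounds
for continuous metrics \cite{Bam,BG}. All of this concerns time-symmetric slices
of spacetime.

A general slice is an {\em initial data set} $(g,k)$, where $g$ is a Riemannian
metric and $k$ is a symmetric $2$-tensor. Its energy and momentum densities are
\begin{equation}\label{con}
\mu=\tfrac12\bigl(R_g-|k|_g^2+(\tr_gk)^2\bigr),\qquad J=\dv_gk-d\tr_gk .
\end{equation}
The data are {\em vacuum} if $\mu=0$ and $J=0$, and {\em maximal} if $\tr_gk=0$.
The role of the inequality $R\geq0$ is played by the {\em dominant energy
condition} (DEC)
$$
\mu\geq|J|_g ,
$$
which is the hypothesis of the spacetime positive mass theorem \cite{SY,W}.

One would like to have a flow of initial data sets with the same three properties.
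Carfora and Buchert \cite{CB} and Carfora \cite{C} studied Ricci flow deformations
of initial data as a way of averaging in cosmology. In \cite{C} the pair $(\mu,J)$
is evolved by its own heat equation. This keeps $\mu\geq|J|$, but (\ref{con}) is
lost. Recently Tenan \cite{T} kept (\ref{con}) and coupled the Ricci flow with the
Lichnerowicz heat equation for $k$. For small data his flow exists for all time
and conserves the ADM energy and momentum, but it preserves the DEC only up to an
error. We show that no better choice of equation removes the error.

It is enough to work on $\R^n$, $n\geq3$, near the flat data. We write
$(g,k)=(\delta+h,\kappa)$, $u=(h,\kappa)$ and $\Phi(u)=(\mu,J)$. Asymptotic
flatness means that $u$ lies in the weighted H\"older space
$$
\cX=C^{m+1,\alpha}_{-\tau}\times C^{m,\alpha}_{-\tau-1},\qquad
m\geq1,\quad 0<\alpha<1,\quad \tfrac{n-2}2<\tau<n-2 .
$$
Consider an evolution equation
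\begin{equation}\label{flow}
\frac{\pt u}{\pt t}=V(u),\qquad V(0)=0,
\end{equation}
and let $L=DV(0)$. At vacuum data $u$, put $(\dot\mu,\dot J)=D\Phi_u(V(u))$. We say
that $V$ {\em leaves the DEC at} $u$ if $\dot\mu<|\dot J|_g$ at some point. In that
case every solution starting at $u$, which is differentiable in $t$ with values in
$C^2_{loc}$, violates the DEC for all small $t>0$.

We call $V$ {\em local} if $V(u)=F(u,\pt u,\dots,\pt^pu)$ for some $p$ and some
smooth function $F$. Then $L$ has constant coefficients, and we denote its symbol
by $L(\xi)$. Let $\mathbb T_\xi$ be the space of complex symmetric $2$-tensors which
are trace free and annihilate $\xi$. These are the polarizations of gravitational
waves of frequency $\xi$. On pairs $e=(h,\kappa)$ we use the energy norm
$|e|_\xi^2=\frac14|\xi|^2|h|^2+|\kappa|^2$. The {\em damping rate} of (\ref{flow}) is
$$
\rho(\xi)=\max\bigl\{-\re\lp e,L(\xi)e\rp_\xi:\
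e\in\mathbb T_\xi\times\mathbb T_\xi,\ |e|_\xi=1\bigr\}.
$$

Here is our first result.

\begin{Thm}\label{mt}
Let $n\geq3$, and let $V$ be local with $V(0)=0$ and
$$
\limsup_{|\xi|\to\infty}\ \rho(\xi)/|\xi|=\infty .
$$
Then there are smooth maximal vacuum data, arbitrarily close to the flat data in
$\cX$, at which $V$ leaves the DEC.
\end{Thm}

\begin{Cor}\label{mc}
The conclusion of Theorem \ref{mt} holds for a local $V$ with $V(0)=0$ in each of
the following cases.

A). The first component of $V(h,0)$ is $-2Rc(\delta+h)$, up to a Lie derivative of
the metric. No assumption is made on the equation for $k$.

B). $V$ commutes with diffeomorphisms and is parabolic, of any order, in the sense
that after adding an $O(n)$-equivariant DeTurck term all eigenvalues of $L(\xi)$
have real part at most $-c|\xi|^2$ for large $\xi$.
\end{Cor}

One may hope to escape by solving elliptic equations along the flow, by introducing
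auxiliary fields, or by using a smoothing operator instead of a flow. Our second
result deals with such nonlocal constructions. Fix $0<\beta<1$ and let
$$
\cY=C^2_{1-n-\beta}\times C^1_{-n-\beta}.
$$
Adding an element of $\cY$ to $u$ does not change the flux integrals for the ADM
energy, momentum, angular momentum and center of mass \cite{RT}. The vector field of
the Ricci flow takes values in such a space when $m\geq3$ and $\tau>n-3$, a decay
rate which already appears in \cite[Theorem 1]{DM}.

A {\em wave packet} is a pair $\varphi=(h,\kappa)$ of real transverse traceless (TT)
tensors whose Fourier transforms lie in $C_c^\infty(\R^n\setminus\{0\})$. The
{\em wave energy} of a pair $\psi=(h,\kappa)$ is
$$
\cE(\psi)=\frac12\int_{\R^n}\Bigl(\frac14|\nabla h^T|^2+|\kappa^T|^2\Bigr)dx,
$$
where the superscript $T$ denotes the TT part.

\begin{Thm}\label{st}
Let $n\geq3$, let $\mathcal U$ be a neighborhood of $0$ in $\cX$, and let
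$V:\mathcal U\to\cY$ be a $C^2$ map which commutes with translations and has
$V(0)=0$.

A). Suppose that $V$ leaves the DEC at no smooth maximal vacuum data in
$\mathcal U$. Then $\frac d{dt}\big|_{t=0}\cE(\varphi+tL\varphi)=0$ for every wave
packet $\varphi$. In particular, (\ref{flow}) does not reduce to the Ricci flow when
$k=0$.

B). Suppose that $u+V(u)$ satisfies the DEC for all smooth maximal vacuum data
$u\in\mathcal U$. Then $\cE(\varphi+L\varphi)=\cE(\varphi)$ for every wave packet.
More precisely, the derivative of $u\mapsto u+V(u)$ at $0$ acts on the amplitude
(\ref{amp}) of the waves by a unitary Fourier multiplier, so it does no smoothing
at all.

C). If the conclusion of A) or B) fails, then the DEC fails by an amount at least
comparable to the mass. Namely, there are smooth maximal vacuum data
$u_\ep=O(\ep)$ of ADM energy $O(\ep^2)$ and a point at which
$|\dot J|-\dot\mu\geq c\ep^2$, respectively at which the data $u_\ep+V(u_\ep)$ have
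$|J|-\mu\geq c\ep^2$, for all small $\ep>0$.
\end{Thm}

The reason behind these results is simple. The mass survives the Ricci flow because
the energy of the gravitational waves which the flow destroys reappears as matter,
through the term $2|Rc|^2$ in the evolution of $R$. For general data the momentum
and the angular momentum of the destroyed waves must reappear as well. A nearly
plane wave of frequency $\xi$ has nearly null momentum. Hence the matter which
replaces it lies near the boundary of the DEC, and it has very little freedom to
rotate. We shall show that its spin can be at most $1/|\xi|$ per unit of energy.
A circularly polarized gravitational wave has spin $2/|\xi|$ per unit of energy.
Time-symmetric data contain only standing waves, which have no momentum and no spin,
and so the Ricci flow never meets this difficulty.

The threshold of spin one is that of the Weinberg--Witten theorem \cite{WW}, which
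forbids a Lorentz covariant conserved stress tensor for massless particles of higher
helicity. Our bound was suggested by that theorem, but it assumes no Lorentz or even
rotational covariance, and it rests on positivity instead. Without the angular
momentum there would be no obstruction at the order which we consider, see Remark
\ref{sharp}. We make no claim about nonlocal flows which change the ADM charges,
about constructions which are not $C^2$ at the flat data, or about flows restricted
to symmetric data.

In what follows $c$ and $C$ denote positive constants which may change from line
to line.

\section{Preliminaries}

Let $r=(1+|x|^2)^{1/2}$. A tensor in $C^j_{-\tau}$ has derivatives of order $i\leq j$
of size $O(r^{-\tau-i})$, and the weighted H\"older spaces are as in \cite{LP}. We
write $(\cdot,\cdot)$ for the $L^2$ product, antilinear in the first variable, and
we use the unitary Fourier transform. Put $|D|=(-\Delta)^{1/2}$ and
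$\theta=\xi/|\xi|$, and let $\Theta_j=-i\pt_j|D|^{-1}$ be the multiplier with symbol
$\theta_j$. A vector $P=(P_0,\vec P)\in\R^{1+n}$ is {\em causal} if
$P_0\geq|\vec P|$.

The Taylor expansion of the constraints at the flat data is
$$
\Phi(u)=\Lambda u+\Gamma(u,u)+\cdots,
$$
where $\Gamma$ is symmetric bilinear and
$$
\Lambda(h,\kappa)=\Bigl(\tfrac12(\dv\dv h-\Delta\tr h),\ \dv\kappa-d\tr\kappa\Bigr).
$$
For $\lambda>0$ let $d_\lambda(h,\kappa)(x)=(h(\lambda x),\lambda\kappa(\lambda x))$.
Then $\Phi(d_\lambda u)(x)=\lambda^2\Phi(u)(\lambda x)$.

We first construct vacuum data out of a wave packet. This is a variant of the
conformal method, cf. \cite{CIY}.

\begin{Lem}\label{vac}
For every wave packet $\varphi$ there is a smooth curve
$$
u_\ep=\ep\varphi+\ep^2\varphi_2+O(\ep^3)
$$
in $\cX$ which consists of smooth maximal vacuum data of ADM energy $O(\ep^2)$. The
map $\varphi\mapsto\varphi_2$ is quadratic, commutes with translations and with
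$d_\lambda$, and satisfies $\Lambda\varphi_2=-\Gamma(\varphi,\varphi)$.
\end{Lem}

\begin{proof}
For a function $w$ and a vector field $W$ we have
$$
\Lambda\Bigl(w\delta,\ \cL_W\delta-\tfrac2n(\dv W)\delta\Bigr)
=\Bigl(-\tfrac{n-1}2\Delta w,\ \Delta W+(1-\tfrac2n)\,d\dv W\Bigr).
$$
The operator on the right is elliptic with constant coefficients, and it has a
fundamental solution homogeneous of degree $2-n$. Since $0<\tau<n-2$, convolution
with this solution and the Schauder estimates give a bounded right inverse
$G:C^{m-1,\alpha}_{-\tau-2}\to\cX$ of $\Lambda$. It commutes with translations, it
is compatible with the scaling, and its second component is trace free.

Let $\Pi(h,\kappa)=(h,\kappa-\frac1n(\tr_g\kappa)g)$, where $g=\delta+h$. The
equation
$$
\Phi\bigl(\Pi(\ep\varphi+Gf)\bigr)=0
$$
holds at $(\ep,f)=(0,0)$. There the derivative in $f$ is the identity, and the
derivative in $\ep$ is $\Lambda\varphi=0$. The implicit function theorem gives a
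smooth curve of solutions $f_\ep=O(\ep^2)$. Set $u_\ep=\Pi(\ep\varphi+Gf_\ep)$. For
small $\ep$ the equation is an elliptic system for $(w,W)$, so $u_\ep$ is smooth.
Comparing the terms of order $\ep^2$ gives
$$
\varphi_2=\nu-G\bigl(\Gamma(\varphi,\varphi)+\Lambda\nu\bigr),\qquad
\nu=\bigl(0,\tfrac1n\lp h,\kappa\rp\delta\bigr),
$$
which has the stated properties. Finally, the ADM energy is a constant times the
integral of the first component of $\Lambda u_\ep$, and
$\Lambda u_\ep=\Lambda u_\ep-\Phi(u_\ep)=O(\ep^2r^{-2\tau-2})$ with $2\tau+2>n$.
\end{proof}

Call a tensor field {\em localized} if it is $O(r^{-n-\beta})$ and its Fourier
transform has compact support in $\R^n\setminus\{0\}$. A multiplier which is smooth
away from the origin acts on such a field by convolution with a Schwartz function,
so it preserves this class. In particular, the TT part and all derivatives of a
localized field are localized. The {\em amplitude} of a localized pair
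$\psi=(h,\kappa)$ is the complex TT tensor
\begin{equation}\label{amp}
a=\frac1{\sqrt2}\Bigl(\kappa^T+\frac i2|D|h^T\Bigr).
\end{equation}
Then $\cE(\psi)=(a,a)$. Taking the amplitude is a real linear bijection from the wave
packets onto the space $\cD$ of complex TT tensors with
$\hat a\in C_c^\infty(\R^n\setminus\{0\})$.

The ADM charges are indexed by pairs $K=(N,Y)$, where $N$ is an affine function and
$Y$ is a Killing field of $\R^n$. We write $K\cdot P=NP_0+Y^jP_j$, and we attach to
$K$ the symmetric operator
$$
\cK=N-i\cL_Y|D|^{-1}.
$$
The function $K\cdot\Lambda\psi$ is a divergence, and for $\psi\in\cY$ its flux
through the sphere of radius $r$ is $O(r^{-\beta})$. Hence
\begin{equation}\label{flux}
\int_{\R^n}K\cdot\Lambda\psi\,dx=0\qquad\text{for }\psi\in\cY .
\end{equation}
The next lemma computes the charges of a wave. It is a form of the classical second
variation formula \cite{BD,Mo}.

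\begin{Lem}\label{charge}
Let $\psi$ be a localized pair with $\Lambda\psi=0$ and amplitude $a$. Then
$$
-\int_{\R^n}K\cdot\Gamma(\psi,\psi)\,dx=(a,\cK a).
$$
\end{Lem}

\begin{proof}
Solving $\Lambda\psi=0$ in Fourier space, we find
$$
h=h^T+\cL_Z\delta,\qquad \kappa=\kappa^T+\nabla^2f,
$$
with $Z$ and $f$ localized. The tensor $\pi=\kappa-(\tr\kappa)\delta$ is divergence
free. Below we compare Taylor coefficients in divergence identities. The boundary
terms which occur are quadratic in localized fields, so they vanish at infinity.

Let $N=0$. Up to a divergence, $J(Y)$ equals
$-\frac12\lp k-(\tr_gk)g,\cL_Yg\rp_g$. We insert $(\delta+\ep h,\ep\kappa)$ and take
the coefficient of $\ep^2$. The variation of the volume form does not contribute,
since $\Lambda\psi=0$. Thus
$$
-\int K\cdot\Gamma(\psi,\psi)=\frac12\int\lp\pi,\cL_Yh\rp
=\frac12\int\lp\kappa^T,\cL_Yh^T\rp .
$$
In the second step we used that $\cL_Y\cL_Z\delta=\cL_{[Y,Z]}\delta$ is orthogonal to
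$\pi$ and that $\cL_Yh^T$ is TT. The operator $\cL_Y|D|^{-1}$ is real and
antisymmetric, so the last expression equals $(a,\cK a)$.

Now let $Y=0$. Since $N$ is affine, $\int N\lp\nabla^2f,\pi'\rp=0$ for every
divergence free localized $\pi'$. It follows that
$$
\int N\bigl(|\kappa|^2-(\tr\kappa)^2\bigr)=\int N\lp\kappa,\pi\rp=\int N|\kappa^T|^2 .
$$
Let $\Gamma^R$ be the quadratic part of the scalar curvature, and put
$$
A(g,N)=\nabla^2_gN-(\Delta_gN)g-N\,Rc(g).
$$
Up to a divergence, $N\,DR_g(h')$ equals $\lp A(g,N),h'\rp_g$, and $A(\delta,N)=0$.
We differentiate along $g=\delta+\ep h$. If $DR_\delta(h')=0$, this gives
$$
2\int N\,\Gamma^R(h,h')=\int\lp\dot A(h),h'\rp,\qquad
\dot A(h)=\frac d{d\ep}\Big|_{\ep=0}A(\delta+\ep h,N).
$$
By diffeomorphism invariance, $\dot A(\cL_Z\delta)=-A(\delta,Z(N))$. The integral of
this tensor against $h'$ is $-\int Z(N)\,DR_\delta(h')=0$. As $\Gamma^R$ is symmetric,
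we may therefore replace $h$ by $h^T$. For a TT tensor $h$,
$$
2\dot A(h)_{ij}=\pt_l(N\pt_lh_{ij})-\pt_lN\,(\pt_ih_{jl}+\pt_jh_{il}),
$$
and the last term is orthogonal to $h$. Hence
$\int N\,\Gamma^R(h,h)=-\frac14\int N|\nabla h^T|^2$, and
$$
-\int K\cdot\Gamma(\psi,\psi)
=\frac12\int N\Bigl(\frac14|\nabla h^T|^2+|\kappa^T|^2\Bigr).
$$
Finally, $[x_j,|D|]=\pt_j|D|^{-1}$ and $(\pt_jh^T,h^T)=0$. Therefore both
$\int N|\nabla h^T|^2$ and $\int N\,\bigl||D|h^T\bigr|^2$ equal $(Nh^T,|D|^2h^T)$, and
the right hand side above is $\int N|a|^2$.
\end{proof}

\section{The change of the charges}

In this section we compute the matter which is created out of a small vacuum wave.
We treat flows and maps together, by setting $s=0$ for the flow (\ref{flow}) and
$s=1$ for the map $u\mapsto u+V(u)$. Let $B=\frac12D^2V(0)$. For the data of Lemma
\ref{vac},
$$
V(u_\ep)=\ep L\varphi+\ep^2\bigl(L\varphi_2+B(\varphi,\varphi)\bigr)+o(\ep^2).
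$$
Thus $D\Phi_{u_\ep}(V(u_\ep))$, when $s=0$, and $\Phi(u_\ep+V(u_\ep))$, when $s=1$,
are given at each point by
\begin{equation}\label{exp}
\ep\,\Lambda L\varphi+\ep^2P(\varphi)+o(\ep^2),
\end{equation}
where
\begin{equation}\label{P}
P(\varphi)=\Lambda\bigl(L\varphi_2+B(\varphi,\varphi)\bigr)
+2\Gamma(\varphi,L\varphi)+s\,\Gamma(L\varphi,L\varphi).
\end{equation}
We call $(L,B)$ {\em admissible} if, for every wave packet $\varphi$, we have
$\Lambda L\varphi=0$ and $P(\varphi)$ is causal everywhere.

\begin{Lem}\label{adm}
If $(L,B)$ is not admissible, then for some wave packet and some point the vector
(\ref{exp}) has spatial norm exceeding its time component by at least $c\ep^2$, for
all small $\ep>0$.
\end{Lem}

\begin{proof}
If $\Lambda L\varphi(x)\neq0$, then one of the vectors $\pm\Lambda L\varphi(x)$ is not
causal, and we take the corresponding wave packet $\pm\varphi$. Otherwise
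$\Lambda L\varphi=0$ for all $\varphi$, and $P(\varphi)(x)$ is not causal for some
$\varphi$ and $x$. In both cases the claim follows from (\ref{exp}), because the
metric is $\delta+O(\ep)$.
\end{proof}

For the rest of this section and in the next one we assume only that $L:\cX\to\cY$
is bounded and linear, that $B:\cX\times\cX\to\cY$ is bounded and symmetric bilinear,
and that both commute with translations. Then $P$ is a real quadratic map which
commutes with translations, and
$$
P(\varphi)=O(r^{-n-1-\beta}).
$$
So $P(\varphi)$ has finite first moments.

Convolution is an average of translations. Hence $L(\chi*\varphi)=\chi*L\varphi$ for
every real Schwartz function $\chi$, and $L\varphi$ has compact Fourier support away
from the origin. The second component of $L\varphi$ and the gradient of the first
are $O(r^{-n-\beta})$. The first component is recovered from its gradient by a
multiplier, so $L\varphi$ is localized. If $a$ is the amplitude of $\varphi$, we
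write $Ma$ for the amplitude of $L\varphi$ and $P(a)$ for $P(\varphi)$.

\begin{Lem}\label{bal}
If $\Lambda L\varphi=0$, then for every $K$
$$
\int_{\R^n}K\cdot P(a)\,dx=-2\re(\cK a,Ma)-s\,(Ma,\cK Ma).
$$
\end{Lem}

\begin{proof}
The first term of (\ref{P}) contributes nothing, by (\ref{flux}). For the other two
use Lemma \ref{charge} and its polarization.
\end{proof}

So the new matter carries exactly the charges which the wave has lost. It is
convenient to average over the phase of the wave. The quadratic map
$\frac12(P(a)+P(ia))$ is invariant under $a\mapsto ia$. Hence it equals $H(a,a)$ for
a unique Hermitian form $H=(H_0,\vec H)$ on $\cD$, with values in the functions
$\R^n\to\mathbb C^{1+n}$.

\begin{Lem}\label{herm}
Suppose that $(L,B)$ is admissible. Then the complex linear part $\ell$ of $M$ is a
Fourier multiplier with continuous symbol
$\ell(\xi):\mathbb T_\xi\to\mathbb T_\xi$, and $M=\ell$ if $s=1$. The Hermitian form
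$$
\sigma_\xi(e)=-2\re\lp e,\ell(\xi)e\rp-s\,|\ell(\xi)e|^2,\qquad e\in\mathbb T_\xi,
$$
is nonnegative, and for every $K$
\begin{equation}\label{Q}
\int_{\R^n}K\cdot H(a,a')\,dx=Q_\cK(a,a')
:=-(\cK a,\ell a')-(\ell a,\cK a')-s\,(\ell a,\cK\ell a').
\end{equation}
In particular, for every unit vector $v$,
\begin{equation}\label{null}
\int_{\R^n}(H_0-v\cdot\vec H)(a,a)\,dx
=\int(1-v\cdot\theta)\,\sigma_\xi(\hat a(\xi))\,d\xi .
\end{equation}
\end{Lem}

\begin{proof}
Write $Ma=\ell a+\overline{\ell'a}$, with $\ell$ and $\ell'$ complex linear. Both
operators commute with convolution by real Schwartz functions, hence by all Schwartz
functions, and both take values in $L^1$. Near any $\xi_0\neq0$ choose
$a_1,\dots,a_q\in\cD$ whose transforms form a frame of the bundle $\mathbb T$. Every
$a\in\cD$ with Fourier support near $\xi_0$ is a sum of convolutions $\chi_i*a_i$.
This shows that $\ell$ and $\ell'$ are multipliers with continuous symbols.

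Averaging Lemma \ref{bal} over $a$ and $ia$ gives
\begin{equation}\label{av}
\int K\cdot H(a,a)\,dx=Q_\cK(a,a)-s\,(\overline{\ell'a},\cK\,\overline{\ell'a}).
\end{equation}
Take $K=(1,-v)$, so that $\cK=1-v\cdot\Theta$. The left hand side is nonnegative,
because $H(a,a)$ is causal. Complex conjugation reverses the frequency, so
$$
\int\Bigl((1-v\cdot\theta)\,\sigma_\xi(\hat a)
-s\,(1+v\cdot\theta)\,|\ell'(\xi)\hat a|^2\Bigr)d\xi\geq0 .
$$
Concentrating $\hat a$ at a point, we see that the integrand is nonnegative for all
$\xi$, $v$ and $\hat a(\xi)\in\mathbb T_\xi$. The choice $v=\theta$ gives $s\ell'=0$,
and the choice $v=-\theta$ gives $\sigma_\xi\geq0$. Now (\ref{Q}) follows from
(\ref{av}) by polarization, and (\ref{null}) is a special case of it.
\end{proof}

\section{The spin is at most one}

We now show that the matter described by $H$ cannot carry the spin of the wave. Put
$$
H_j^\perp(a)=H_j(a,a)-H_0(\Theta_ja,a),\qquad j=1,\dots,n .
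$$
This is the part of the momentum density which is not accounted for by energy moving
in the direction of the wave. Its moment
$$
\Sigma(a)=\int_{\R^n}\bigl(x_1H_2^\perp(a)-x_2H_1^\perp(a)\bigr)dx
$$
is the spin of the matter in the $x_1x_2$-plane. We first bound it using causality,
and then we compute it using the balance of the charges.

\begin{Lem}\label{one}
If $(L,B)$ is admissible, then for every $a\in\cD$
$$
|\Sigma(a)|\leq\int\frac{\sigma_\xi(\hat a(\xi))}{|\xi|}\,d\xi .
$$
\end{Lem}

\begin{proof}
Fix a bounded open set $\Omega$ which contains the support of $\hat a$ and whose
closure avoids the origin. Fix a small $\eta\in\R^n$, and write $\xi'=\xi-\eta$ and
$\theta'=\xi'/|\xi'|$. For $b,b'\in\cD$ with Fourier supports in $\Omega$ and
$\Omega-\eta$ respectively, set
$$
T(b,b')=\int_{\R^n}e^{i\eta\cdot x}H(b,b')(x)\,dx\in\mathbb C^{1+n}.
$$
For each unit vector $v$ and each $x$, the Hermitian form $(H_0-v\cdot\vec H)(x)$ is
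nonnegative. By the Cauchy--Schwarz inequality and (\ref{null}),
\begin{equation}\label{cs}
|(T_0-v\cdot\vec T)(b,b')|^2\leq
\int(1-v\cdot\theta)\,\sigma_\xi(\hat b)\,d\xi
\int(1-v\cdot\theta')\,\sigma_{\xi'}(\hat b')\,d\xi' .
\end{equation}
In particular, $T$ extends to a bounded form on the $L^2$ sections of $\mathbb T$ over
$\Omega$ and $\Omega-\eta$.

Translating both $b$ and $b'$ by $y$ multiplies $T(b,b')$ by $e^{i\eta\cdot y}$.
Thus, after the change of variable $\xi'=\xi-\eta$, the form $T$ is represented by
operators which commute with multiplication by all the functions $e^{iy\cdot\xi}$.
Such operators are multiplications by bounded measurable matrices. Therefore
$$
T(b,b')=\int_\Omega p(\xi)\bigl(\hat b(\xi),\hat b'(\xi')\bigr)\,d\xi
$$
for a bounded measurable field of sesquilinear maps
$p(\xi)=(p_0,\vec p):\mathbb T_\xi\times\mathbb T_{\xi'}\to\mathbb C^{1+n}$.

We apply (\ref{cs}) to sections supported in small balls, for a countable dense set
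of vectors $v$, and we use $2(1-v\cdot\theta)=|v-\theta|^2$. It follows that for almost
every $\xi$, for all unit vectors $v$, and for all $e\in\mathbb T_\xi$ and
$e'\in\mathbb T_{\xi'}$,
\begin{equation}\label{pw}
|(p_0-v\cdot\vec p)(e,e')|\leq\tfrac12\,|v-\theta|\,|v-\theta'|\,
\sigma_\xi(e)^{1/2}\sigma_{\xi'}(e')^{1/2}.
\end{equation}
The choice $v=\theta$ gives $p_0=\theta\cdot\vec p$. Next take
$v=\theta\cos t+w\sin t$, where $w$ is a unit vector orthogonal to $\theta$. Dividing
(\ref{pw}) by $t$ and letting $t\to0$, we get
$$
|w\cdot\vec p\,(e,e')|\leq\tfrac12\,|\theta-\theta'|\,
\sigma_\xi(e)^{1/2}\sigma_{\xi'}(e')^{1/2}.
$$
Now $p_j-\theta_jp_0$ is the product of $\vec p$ with the projection of the $j$-th
coordinate vector to $\theta^\perp$, and this projection has length at most one. Hence
$$
\Bigl|\int e^{i\eta\cdot x}H_j^\perp(a)\,dx\Bigr|\leq\frac12\int|\theta-\theta'|\,
\sigma_\xi(\hat a(\xi))^{1/2}\sigma_{\xi'}(\hat a(\xi'))^{1/2}\,d\xi .
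$$
The left hand side vanishes at $\eta=0$, and
$|\theta-\theta'|\leq|\eta|/|\xi|+O(|\eta|^2)$. We divide by $|\eta|$ and let
$\eta\to0$ along the $i$-th axis. Since $H^\perp_j(a)$ has finite first moments, we
obtain
$$
\Bigl|\int x_iH_j^\perp(a)\,dx\Bigr|\leq\frac12\int\frac{\sigma_\xi(\hat a)}{|\xi|}\,d\xi .
$$
Adding the estimates for $(i,j)=(1,2)$ and $(2,1)$ proves the lemma.
\end{proof}

Let $Y=x_1\pt_2-x_2\pt_1$. The {\em spin operator} on symmetric $2$-tensors is
$S=-i(\cL_Y-\nabla_Y)$, that is,
$$
(Se)_{ij}=-i\bigl(\pt_iY^le_{lj}+\pt_jY^le_{il}\bigr).
$$
It is a constant Hermitian matrix with eigenvalues in $\{0,\pm1,\pm2\}$. The tensor
$(dx_1+i\,dx_2)^{\otimes2}$ is an eigenvector with eigenvalue $2$.

\begin{Lem}\label{two}
If $(L,B)$ is admissible, then for every $a\in\cD$
$$
\Sigma(a)=\int\Bigl(-2\re\lp S\hat a,\ell(\xi)\hat a\rp
-s\,\lp\ell(\xi)\hat a,S\ell(\xi)\hat a\rp\Bigr)\frac{d\xi}{|\xi|}.
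$$
\end{Lem}

\begin{proof}
The commutator $[x_i,\Theta_j]$ has symbol $i\,\pt^2|\xi|/\pt\xi_i\pt\xi_j$, which is
symmetric in its two indices. Therefore
$$
\cO:=x_1\Theta_2-x_2\Theta_1=\Theta_2x_1-\Theta_1x_2 .
$$
The operator attached to $K=(0,Y)$ is $-i\cL_Y|D|^{-1}=\cO+S|D|^{-1}$. By (\ref{Q}),
$$
\int(x_1H_2-x_2H_1)(a,a)\,dx=Q_\cO(a,a)+Q_{S|D|^{-1}}(a,a).
$$
Next we use (\ref{Q}) with $K=(x_1,0)$. Since $\ell$ commutes with $\Theta_2$,
$$
\int x_1H_0(\Theta_2a,a)\,dx
=-(x_1\Theta_2a,\ell a)-(\ell a,\Theta_2x_1a)-s\,(\ell a,\Theta_2x_1\ell a).
$$
Subtracting the same identity with the indices $1$ and $2$ exchanged, we find
$$
\int\bigl(x_1H_0(\Theta_2a,a)-x_2H_0(\Theta_1a,a)\bigr)dx=Q_\cO(a,a).
$$
Hence $\Sigma(a)=Q_{S|D|^{-1}}(a,a)$, which is the assertion.
\end{proof}

\begin{Prop}\label{key}
If $(L,B)$ is admissible, then $\sigma_\xi=0$ for all $\xi\neq0$, and $P(\varphi)=0$
for every wave packet $\varphi$.
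\end{Prop}

\begin{proof}
We combine Lemmas \ref{one} and \ref{two} and concentrate $\hat a$ at a point. This
gives
\begin{equation}\label{ineq}
-2\re\lp Se,\ell(\xi)e\rp-s\,\lp\ell(\xi)e,S\ell(\xi)e\rp\leq\sigma_\xi(e)
\end{equation}
for all $\xi\neq0$ and $e\in\mathbb T_\xi$. Our assumptions do not single out any
orthonormal coordinates, so (\ref{ineq}) holds for the spin operator of every
oriented $2$-plane.

Fix $\xi$. Since $n\geq3$, there are orthonormal covectors $\omega_1,\omega_2$
orthogonal to $\xi$. For any such pair let
$$
e=(\omega_1+i\omega_2)^{\otimes2}\in\mathbb T_\xi ,
$$
and let $S$ be the spin operator of their plane. Then $Se=2e$. As $S\leq2$, the left
hand side of (\ref{ineq}) is at least $2\sigma_\xi(e)$. Thus
$$
2\sigma_\xi(e)\leq\sigma_\xi(e),
$$
and so $\sigma_\xi(e)=0$.

These tensors $e$ span $\mathbb T_\xi$. Indeed, their span contains all the tensors
$\omega_1^{\otimes2}-\omega_2^{\otimes2}$, and every real trace free symmetric tensor
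on $\xi^\perp$ is a linear combination of those. A nonnegative Hermitian form which
vanishes on a spanning set is zero, so $\sigma_\xi=0$.

By (\ref{Q}), $\int H_0(a,a)\,dx=0$. Both $P(a)$ and $P(ia)$ are causal, so they vanish
identically.
\end{proof}

We can now prove Theorem \ref{st}.

\begin{proof}
Under the hypothesis of A) or B), the pair $(L,B)$ is admissible by Lemma \ref{adm}.
So $P=0$ and $\sigma=0$ by Proposition \ref{key}.

In case A), Lemma \ref{bal} with $K=(1,0)$ gives
$$
\frac d{dt}\Big|_{t=0}\cE(\varphi+tL\varphi)=2\re(a,Ma)=0 .
$$
If the equation reduced to the Ricci flow when $k=0$, then for $\varphi=(h,0)$ this
derivative would be $-\frac14\int|\Delta h|^2$, which is not zero unless $h=0$.

In case B) we have $M=\ell$ by Lemma \ref{herm}, and
$\sigma_\xi(e)=|e|^2-|e+\ell(\xi)e|^2$. Hence $1+\ell(\xi)$ is unitary. In particular,
the amplitudes of $\varphi$ and $\varphi+L\varphi$ have the same norm in every Sobolev
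space.

We have just derived the conclusions of A) and B) from admissibility alone. If one of
them fails, then $(L,B)$ is not admissible, and C) follows from Lemmas \ref{vac} and
\ref{adm}.
\end{proof}

\begin{Rk}\label{sharp}
{\rm The angular momentum is essential in this argument. Let $L=\Delta$ and $s=0$, and
for a wave packet $(h,\kappa)$ put
$$
P_0=|\nabla\kappa|^2+\tfrac14|\nabla^2h|^2,\qquad P_j=\lp\nabla\kappa,\pt_j\nabla h\rp .
$$
This density is quadratic, commutes with translations, and is causal. (For similar
causal densities of linearized gravity see \cite{BHL}.) Applying the formulas in the
proof of Lemma \ref{charge} to the wave packets $\pt_l\varphi$, one sees that it
satisfies the identity of Lemma \ref{bal} whenever $N$ is affine and $Y$ is constant.
So the energy, the momentum and the center of mass of the damped waves can all be
turned into causal matter. Only the rotations give a contradiction.}
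\end{Rk}

\section{Local equations}

It remains to prove Theorem \ref{mt}. A local equation may have terms of low order,
which do not take values in $\cY$ and may change the ADM charges. We remove them by
scaling.

\begin{proof}
Increasing $m$ and $\tau$ only strengthens the conclusion. So we may assume that
$m\geq p+2$ and $\tau>n-3$, and we set $\beta=\tau-n+3$. Here $L$ and $B$ are
differential operators with constant coefficients. The expansion (\ref{exp}), with
$s=0$, and Lemma \ref{adm} are pointwise statements, so they remain valid. If the
conclusion of the theorem is false, then $\Lambda L\varphi=0$ and $P(\varphi)$ is
causal for every wave packet $\varphi$.

Give weight one to $\kappa$ and to each derivative. Then $L$ and $B$ split into finite
sums $L=\sum_{j\geq-1}L_j$ and $B=\sum_{j\geq-1}B_j$, with
$$
L_j(d_\lambda u)=\lambda^jd_\lambda(L_ju),\qquad
B_j(d_\lambda u,d_\lambda u)=\lambda^jd_\lambda\bigl(B_j(u,u)\bigr).
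$$
For $u\in\cX$, the first components of $L_ju$ and $B_j(u,u)$ lie in $C^2_{-\tau-j}$,
and the second components lie in $C^1_{-\tau-1-j}$. Hence $L_j$ and $B_j$ are bounded
with values in $\cY$ when $j\geq2$.

Let $P^{(j)}$ be defined by (\ref{P}) with $(L_j,B_j)$ in place of $(L,B)$. The map
$\varphi\mapsto\varphi_2$ commutes with $d_\lambda$, and $d_\lambda\varphi$ is again a
wave packet. Therefore, for all $\lambda>0$,
$$
\sum_j\lambda^j\Lambda L_j\varphi=0,\qquad
\lambda^{-2}P(d_\lambda\varphi)(x/\lambda)=\sum_j\lambda^jP^{(j)}(\varphi)(x).
$$
The first identity shows that $\Lambda L_j\varphi=0$ for every $j$.

We claim that $P^{(j)}$ vanishes on all wave packets when $j\geq2$. If not, let
$j\geq2$ be the largest index for which it does not. Dividing the second identity by
$\lambda^j$ and letting $\lambda\to\infty$, we see that $P^{(j)}(\varphi)$ is causal for
every $\varphi$. So $(L_j,B_j)$ is admissible, and Proposition \ref{key} gives
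$P^{(j)}=0$. This is a contradiction.

By Lemma \ref{bal} with $K=(1,0)$, it follows that for $j\geq2$
$$
0=\frac d{dt}\Big|_{t=0}\cE(\varphi+tL_j\varphi)
=\int\re\lp\hat\varphi(\xi),L_j(\xi)\hat\varphi(\xi)\rp_\xi\,d\xi .
$$
The integrand is even in $\xi$, because $\varphi$ and $L_j$ are real. Concentrating
$\hat\varphi$ at $\pm\xi$ gives $\re\lp e,L_j(\xi)e\rp_\xi=0$ for all
$e\in\mathbb T_\xi\times\mathbb T_\xi$ and $j\geq2$. On the other hand, $L_j(\xi)$ has
operator norm $O(|\xi|^j)$ with respect to $|\cdot|_\xi$. Hence
$$
\rho(\xi)\leq C|\xi|\qquad\text{for }|\xi|\geq1,
$$
contrary to the hypothesis.
\end{proof}

Finally, we deduce Corollary \ref{mc}.

\begin{proof}
The symbol of a Lie derivative of $\delta$ is orthogonal to $\mathbb T_\xi$. So such
terms, including DeTurck terms, do not affect $\rho$.

In case A), take $e=(h,0)$ with $h\in\mathbb T_\xi$. The first component of $L(\xi)e$
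is $-|\xi|^2h$, up to a Lie derivative. Hence $\rho(\xi)\geq|\xi|^2$.

In case B), the symbol $L(\xi)$, with the DeTurck term included, commutes with the
stabilizer $O(n-1)$ of $\xi$. Under this group the symmetric $2$-tensors split into
$\mathbb T_\xi$, one copy of the vector representation, and two copies of the trivial
representation. The last two types do not occur in $\mathbb T_\xi$. Therefore $L(\xi)$
preserves $\mathbb T_\xi\times\mathbb T_\xi$ and has an eigenvector there. By
parabolicity, $\rho(\xi)\geq c|\xi|^2$ for large $\xi$.

In both cases Theorem \ref{mt} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bam} R. Bamler, A Ricci flow proof of a result by Gromov on lower bounds for
scalar curvature, Math. Res. Lett. 23 (2016), 325--337.

\bibitem{BD} D. Brill and S. Deser, Variational methods and positive energy in general
relativity, Ann. Physics 50 (1968), 548--570.

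\bibitem{BG} P. Burkhardt-Guim, Pointwise lower scalar curvature bounds for $C^0$
metrics via regularizing Ricci flow, Geom. Funct. Anal. 29 (2019), 1703--1772.

\bibitem{BHL} L. Butcher, M. Hobson and A. Lasenby, Localizing the energy and momentum
of linear gravity, arXiv:1008.4061.

\bibitem{C} M. Carfora, Ricci flow conjugated initial data sets for Einstein equations,
arXiv:1006.1500.

\bibitem{CB} M. Carfora and T. Buchert, Ricci flow deformation of cosmological initial
data sets, arXiv:0801.0553.

\bibitem{CIY} Y. Choquet-Bruhat, J. Isenberg and J. York, Einstein constraints on
asymptotically Euclidean manifolds, Phys. Rev. D 61 (2000), 084034.

\bibitem{DM} X. Dai and L. Ma, Mass under the Ricci flow, Comm. Math. Phys. 274 (2007),
65--80.

\bibitem{LP} J. Lee and T. Parker, The Yamabe problem, Bull. Amer. Math. Soc. 17 (1987),
37--91.

\bibitem{Li} Y. Li, Ricci flow on asymptotically Euclidean manifolds, Geom. Topol. 22
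(2018), 1837--1891.

\bibitem{MS} D. McFeron and G. Sz\'ekelyhidi, On the positive mass theorem for manifolds
with corners, Comm. Math. Phys. 313 (2012), 425--443.

\bibitem{Mo} V. Moncrief, Space-time symmetries and linearization stability of the
Einstein equations. II, J. Math. Phys. 17 (1976), 1893--1902.

\bibitem{OW} T. Oliynyk and E. Woolgar, Rotationally symmetric Ricci flow on
asymptotically flat manifolds, Comm. Anal. Geom. 15 (2007), 535--568.

\bibitem{RT} T. Regge and C. Teitelboim, Role of surface integrals in the Hamiltonian
formulation of general relativity, Ann. Physics 88 (1974), 286--318.

\bibitem{SY} R. Schoen and S.-T. Yau, Proof of the positive mass theorem. II, Comm. Math.
Phys. 79 (1981), 231--260.

\bibitem{T} J. Tenan, Stability of heat flow for small initial data sets,
arXiv:2612.36787.

\bibitem{WW} S. Weinberg and E. Witten, Limits on massless particles, Phys. Lett. B 96
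(1980), 59--62.

\bibitem{W} E. Witten, A new proof of the positive energy theorem, Comm. Math. Phys. 80
(1981), 381--402.

\end{thebibliography}

\end{document}
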